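# A short proof of well-posedness and positivity for the multivalued stochastic porous media equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu, Da Prato and Röckner proved that $dX-\Delta\Psi(X)\,dt\ni X\,dW$ has a unique strong solution, nonnegative for nonnegative data, when $\Psi$ is a maximal monotone graph of polynomial growth. No coercivity is assumed. We give a short, self-contained proof of the full theorem. It uses a single approximation, a sandpile-type toppling dynamics, for which existence, the $L^p$ bound and positivity all come from one application of Banach's fixed point theorem. One weak limit then gives the solution. Itô's formula is applied only to real-valued processes.

## 1. The theorem

Let $\mathcal O\subset\mathbb R^d$, $d\le3$, be a bounded domain with smooth boundary. Let $A=-\Delta$ with Dirichlet boundary conditions, and let $(e_j)$ be an orthonormal basis of $L^2=L^2(\mathcal O)$ with $Ae_j=\lambda_je_j$. Write $|\cdot|_r$ for the norm of $L^r(\mathcal O)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $u_j=\langle u,e_j\rangle$. The space $H=H^{-1}(\mathcal O)$ has norm $|u|_{-1}^2=\sum_j\lambda_j^{-1}u_j^2$.

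Let $(\beta_k)$ be independent Brownian motions with respect to a filtration $(\mathcal F_t)$ on $(\Omega,\mathcal F,\mathbb P)$ satisfying the usual conditions. Put $g_k=\mu_ke_k$ and $W=\sum_kg_k\beta_k$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega\times\mathcal O)$. The hypotheses are those of [1]:

1. $\Psi:\mathbb R\to2^{\mathbb R}$ is maximal monotone and $0\in\Psi(0)$.
2. There are $C>0$ and $m\ge1$ such that $|\theta|\le C(1+|r|^m)$ whenever $\theta\in\Psi(r)$.
3. $\sum_k\mu_k^2\lambda_k^2<\infty$.

Fix $T>0$ and put $Q=\Omega\times(0,T)\times\mathcal O$. As in [1, Definition 2.1], a *solution* with initial value $x$ is a continuous adapted $H$-valued process $X\in L^p(Q)$ for which there is $\eta\in L^{p/m}(Q)$ such that $\eta\in\Psi(X)$ a.e. and, almost surely, for all $j$ and $t$,

$$
X_j(t)=x_j-\lambda_j\int_0^t\eta_j\,ds+\sum_k\int_0^t(g_kX)_j\,d\beta_k. \tag{1}
$$

The further condition $X\in L^2(0,T;L^2(\Omega;H))$ in [1] is automatic for $p\ge2$.

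**Theorem.** *Let $2m\le p<\infty$ and $x\in L^p(\mathcal O)$. There is a unique solution $X$, and*

$$
\|X(t)\|_p\le e^{bt}|x|_p\quad\text{for a.e. }t,
$$

*where $b$ depends only on $p$, $\mathcal O$ and $(\mu_k)$. If $x\ge0$, then $X\ge0$ a.e.*

By uniqueness, the solutions for different $T$ are consistent, so the conclusions hold on $(0,\infty)$. This contains the main theorem of [1], Theorem 2.2, which assumes $p\ge\max\{2m,4\}$.

## 2. Earlier proofs and what is new

The proof in [1] first replaces $\Psi$ by $\Psi_\lambda+\lambda I$, where $\Psi_\lambda$ is the Yosida approximation. It then takes a second Yosida approximation, of the nonlinear operator $A(\Psi_\lambda+\lambda I)$. From [2] it imports solvability and positivity for the first approximation, convergence of the second, an $L^p$ estimate for a nonlinear elliptic problem, and an Itô formula for $|\cdot|_p^p$ obtained by a third regularization. Convergence as $\lambda\to0$ uses the Krylov–Rozovskii Itô formula and the Burkholder–Davis–Gundy inequality.

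The later proofs known to me that allow every such $\Psi$ follow the same plan. Barbu, Röckner and Russo [3] treat $\mathbb R^d$ using Krylov's $L^p$ Itô formula. Röckner, Wu and Xie [4] treat transient Dirichlet operators and more general noise, using three nested approximations and an $L^p$ Itô formula in expectation. They already dispense with $p\ge4$.

Other approaches restrict $\Psi$. It is surjective in [5], has linear growth in Gess and Tölle [6], and is coercive in Fan, Hong and Liu [7].

**What is new is the proof.** We regularize the linear operator $A$ and the scalar graph $\Psi$ separately, with the same parameter. The drift becomes $\varepsilon^{-2}(S-I)$ for an explicit map $S$ that preserves nonnegativity and does not increase $L^p$ norms. Duhamel's formula is then an average, and it inherits these properties up to the growth caused by the noise.

| Step | In [1] and [2] | Here |
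|---|---|---|
| Regularization limits | three, nested | one |
| Approximate solutions | existence theorem for coercive equations | Banach's fixed point theorem |
| $L^p$ bound | nonlinear elliptic estimate and $L^p$ Itô formula | Lemma 2 and Minkowski's inequality |
| Positivity | separate theorem | read off from formula (8) |
| Convergence | Cauchy estimate in $L^2(\Omega;C([0,T];H))$ and weak compactness | weak compactness alone |

Several ingredients are borrowed. The map $S$ is one step of a deterministic scheme of Berger–Brezis–Rogers type [8], and the level-set argument in Lemma 2 goes back to Brezis and Strauss [9]. Replacing $A$ by $A(I+\varepsilon A)^{-1}$ is the classical pseudo-parabolic regularization. The last step is Minty's trick [10]. The exponential of the noise and the summation of scalar Itô formulas both appear in [1].

No result of these papers is assumed. We use only textbook facts: Sobolev embeddings, $H^2$ regularity and the weak maximum principle for $A$, elementary functional analysis, and basic stochastic integration.

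## 3. Proof of the theorem

### Notation and the noise

Let $\mathbb L^2$ be the subspace of $L^2(Q)$ consisting of predictable $L^2$-valued processes.

Since $d\le3$, we have $H^2\subset C(\overline{\mathcal O})\cap W^{1,4}$ and $H_0^1\subset L^4$. Hence $|e_k|_\infty+|\nabla e_k|_4\le C\lambda_k$, and

$$
|\nabla(e_kv)|_2\le|e_k|_\infty|\nabla v|_2+|\nabla e_k|_4|v|_4\le C\lambda_k|\nabla v|_2\qquad(v\in H_0^1).
$$

By duality and hypothesis 3, there is $\kappa>0$ such that

$$
q:=\sum_kg_k^2\le\kappa,\qquad\sum_k|g_ku|_{-1}^2\le\kappa|u|_{-1}^2. \tag{2}
$$

We give $\mathbb L^2$ the equivalent inner product

$$
(\!(U,V)\!)=\mathbb E\int_0^Te^{-\kappa t}\langle U,V\rangle\,dt.
$$

By hypothesis 3, $W$ is a Wiener process in $H^2\subset C(\overline{\mathcal O})$. Put $Z_t=\exp(W_t-tq/2)$. At each point of $\mathcal O$ this is a geometric Brownian motion: $dZ=Z\,dW$, and $Z_t/Z_s$ is independent of $\mathcal F_s$, with $r$-th moment $e^{r(r-1)q(t-s)/2}$. Set $b=(p-1)\kappa/2$. For every $\mathcal F_s\otimes\mathcal B(\mathcal O)$-measurable $v$ we get

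$$
\|(Z_t/Z_s)\,v\|_r\le e^{b(t-s)}\|v\|_r\qquad(s\le t,\ \ 2\le r\le p). \tag{3}
$$

### Step 1. The linear equation and uniqueness

For $x\in L^2$, let $\mathcal L(x)$ be the set of pairs $(X,\eta)\in\mathbb L^2\times\mathbb L^2$ that satisfy (1) for every $j$ and a.e. $(\omega,t)$. We do not require $\eta\in\Psi(X)$.

By the Itô isometry, both sides of (1) are continuous affine functions of $(X,\eta)$ with values in $L^2(\Omega\times(0,T))$. So $\mathcal L(x)$ is closed and affine, hence weakly closed. The difference of two of its elements lies in $\mathcal L(0)$.

**Lemma 1.** *If $(X,\eta)\in\mathcal L(x)$, then $X$ has a continuous adapted $H$-valued representative that satisfies (1) for all $t$, almost surely. Moreover,*

$$
e^{-\kappa t}\,\mathbb E|X(t)|_{-1}^2+2\,\mathbb E\int_0^te^{-\kappa s}\langle X,\eta\rangle\,ds\le|x|_{-1}^2. \tag{4}
$$

*If also $A\eta\in\mathbb L^2$, then*

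$$
2(\!(X,A\eta)\!)\le|x|_2^2. \tag{5}
$$

*Proof.* By (2), $M=\sum_k\int_0^\cdot g_kX\,d\beta_k$ is a continuous square-integrable martingale in $L^2$. Put $Y_j(t)=x_j-\lambda_j\int_0^t\eta_j\,ds$. Then $Y_j=(X-M)_j$ a.e. and $(\lambda_j^{-1}Y_j^2)'=-2Y_j\eta_j$, so

$$
\sum_j\sup_{t\le T}\lambda_j^{-1}Y_j(t)^2\le|x|_{-1}^2+2\int_0^T|X-M|_2\,|\eta|_2\,ds<\infty\quad\text{a.s.}
$$

Thus $\sum_jY_je_j$ converges in $H$ uniformly in $t$, and $M+\sum_jY_je_j$ is the required representative.

The scalar Itô formula gives

$$
d(e^{-\kappa t}X_j^2)+2\lambda_je^{-\kappa t}X_j\eta_j\,dt
=e^{-\kappa t}\Big(\sum_k(g_kX)_j^2-\kappa X_j^2\Big)dt+2e^{-\kappa t}X_j\,dM_j. \tag{6}
$$

By Doob's inequality, $\mathbb E\sup_tX_j^2<\infty$, and the $dt$ terms are integrable on $\Omega\times(0,T)$. The local martingale in (6) is therefore dominated by an integrable variable and has mean zero.

Integrate (6) and take expectations. Summing over $j$ with weights $\lambda_j^{-1}$ gives (4). Discarding the term $\mathbb EX_j(T)^2\ge0$ and summing with weights $1$ gives (5). In both cases the series converge absolutely by Cauchy–Schwarz and (2), and the bracketed terms have a nonpositive sum by (2). ∎

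**Uniqueness.** For any solution, $X$ and $\eta$ belong to $L^2(Q)$, because $p\ge2m$. By (1), $\int_0^t\eta_j\,ds$ is adapted, so its left derivative is a predictable representative of $\eta_j$. Hence $(X,\eta)\in\mathcal L(x)$.

For two solutions, monotonicity gives $\langle X-X',\eta-\eta'\rangle\ge0$. Applying (4) to the difference gives $X=X'$.

### Step 2. The toppling map

Fix $\varepsilon>0$ and define

$$
J=(I+\varepsilon\Psi)^{-1},\qquad K=I-J,\qquad R=(I+\varepsilon A)^{-1}.
$$

By hypothesis 1, $J$ and $K$ are functions on $\mathbb R$ that vanish at $0$, and $\varepsilon^{-1}Kr\in\Psi(Jr)$. Monotonicity gives $(Jr-Js)(Kr-Ks)\ge0$, and the two factors add up to $r-s$. So $J$ and $K$ are nondecreasing and $1$-Lipschitz. They act on functions pointwise.

The operator $R$ is a self-adjoint contraction of $L^2$, and $R\to I$ strongly as $\varepsilon\to0$. By the maximum principle, $R$ preserves nonnegativity and $R1\le1$. Hence $\int Rf=\int fR1\le\int f$ for $f\ge0$.

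Define

$$
Su=Ju+RKu.
$$

In sandpile language, each site keeps the amount $Ju$, and the excess $Ku$ is spread out by $R$. The map $S$ is $2$-Lipschitz on $L^2$, preserves nonnegativity, and satisfies

$$
Su-u=-(I-R)Ku=-\varepsilon ARKu. \tag{7}
$$

**Lemma 2.** *For $u\in L^p(\mathcal O)$ we have $|Su|_p\le|u|_p$.*

*Proof.* For a constant $\ell>0$ we have $\ell=J\ell+K\ell\ge J\ell+RK\ell$. Therefore

$$
(Su-\ell)^+\le(Ju-J\ell)^++R\big[(Ku-K\ell)^+\big].
$$

Since $J$ and $K$ are nondecreasing with sum $I$, integration gives

$$
\int(Su-\ell)^+\le\int\big[(Ju-J\ell)^++(Ku-K\ell)^+\big]=\int(u-\ell)^+.
$$

Multiply by $p(p-1)\ell^{p-2}$ and integrate over $\ell>0$ to obtain $|(Su)^+|_p^p\le|u^+|_p^p$. The same argument for $-u$ and the functions $-J(-\,\cdot)$, $-K(-\,\cdot)$ handles the negative parts. ∎

### Step 3. The approximate solution

Let $\mathcal C$ be the set of $U\in\mathbb L^2$ such that $\|U(t)\|_p\le e^{bt}|x|_p$ for a.e. $t$. If $x\ge0$, we also require $U\ge0$. This set contains $0$, is convex, and does not depend on $\varepsilon$. It is closed in $\mathbb L^2$ by Fatou's lemma, hence weakly closed.

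**Lemma 3.** *There is $X^\varepsilon\in\mathcal C$ such that $(X^\varepsilon,R\eta^\varepsilon)\in\mathcal L(x)$, where $\eta^\varepsilon=\varepsilon^{-1}KX^\varepsilon$.*

*Proof.* Put $a=\varepsilon^{-2}$. For $U\in\mathcal C$, define a predictable process by

$$
(\Gamma U)(t)=e^{-at}Z_t\,x+\int_0^tae^{-a(t-s)}\,\frac{Z_t}{Z_s}\,SU(s)\,ds. \tag{8}
$$

It is nonnegative if $x$ and $U$ are. By Minkowski's inequality, (3) and Lemma 2,

$$
\|\Gamma U(t)\|_p\le e^{bt}|x|_p\Big(e^{-at}+\int_0^tae^{-a(t-s)}ds\Big)=e^{bt}|x|_p.
$$

Thus $\Gamma$ maps $\mathcal C$ into itself. In the same way,

$$
\|\Gamma U(t)-\Gamma V(t)\|_2\le2a\int_0^te^{(b-a)(t-s)}\|U(s)-V(s)\|_2\,ds.
$$

So $\Gamma$ is a $\frac12$-contraction for the complete metric $\operatorname{ess\,sup}_te^{-(b+3a)t}\|U(t)-V(t)\|_2$ on $\mathcal C$. Its fixed point satisfies

$$
X^\varepsilon(t)=e^{-at}Z_t\Big(x+\int_0^tae^{as}Z_s^{-1}SX^\varepsilon(s)\,ds\Big).
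$$

At almost every point of $\mathcal O$, the scalar product rule and (7) give

$$
dX^\varepsilon=a(SX^\varepsilon-X^\varepsilon)\,dt+X^\varepsilon dW=-AR\eta^\varepsilon\,dt+\sum_kg_kX^\varepsilon\,d\beta_k.
$$

Multiply by $e_j$ and integrate over $\mathcal O$. The ordinary and stochastic Fubini theorems apply because $AR\eta^\varepsilon$ and $\sqrt q\,X^\varepsilon$ belong to $\mathbb L^2$. The result is (1) for the pair $(X^\varepsilon,R\eta^\varepsilon)$. ∎

### Step 4. The limit

We have $\eta^\varepsilon\in\Psi(JX^\varepsilon)$ and $|JX^\varepsilon|\le|X^\varepsilon|$, so $|\eta^\varepsilon|\le C(1+|X^\varepsilon|^m)$. Since $X^\varepsilon\in\mathcal C$ and $p\ge2m$, both $X^\varepsilon$ and $\eta^\varepsilon$ are bounded in $\mathbb L^2$. Along a sequence $\varepsilon\to0$,

$$
X^\varepsilon\rightharpoonup X,\qquad\eta^\varepsilon\rightharpoonup\eta\qquad\text{in }\mathbb L^2.
$$

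Also $\zeta^\varepsilon:=R\eta^\varepsilon\rightharpoonup\eta$, because $R$ is self-adjoint and tends strongly to $I$.

By weak closedness, $X\in\mathcal C$ and $(X,\eta)\in\mathcal L(x)$. This gives the $L^p$ bound and positivity. Lemma 1 gives continuity in $H$ and equation (1). It remains to prove $\eta\in\Psi(X)$ a.e., since $\eta\in L^{p/m}(Q)$ then follows from hypothesis 2.

Apply (4) to $(X^\varepsilon-X,\zeta^\varepsilon-\eta)\in\mathcal L(0)$, and (5) to $(X^\varepsilon,\zeta^\varepsilon)\in\mathcal L(x)$:

$$
(\!(X^\varepsilon-X,\zeta^\varepsilon-\eta)\!)\le0,\qquad(\!(X^\varepsilon,A\zeta^\varepsilon)\!)\le\tfrac12|x|_2^2.
$$

Since $\eta^\varepsilon=\zeta^\varepsilon+\varepsilon A\zeta^\varepsilon$, these imply

$$
(\!(X^\varepsilon,\eta^\varepsilon)\!)\le(\!(X^\varepsilon,\eta)\!)+(\!(X,\zeta^\varepsilon-\eta)\!)+\tfrac\varepsilon2|x|_2^2\ \longrightarrow\ (\!(X,\eta)\!). \tag{9}
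$$

Put $v=(I+\Psi)^{-1}(X+\eta)$ and $w=X+\eta-v$. Then $v,w\in\mathbb L^2$ and $w\in\Psi(v)$. Since $\eta^\varepsilon\in\Psi(X^\varepsilon-\varepsilon\eta^\varepsilon)$, monotonicity and (9) give

$$
0\le\limsup_{\varepsilon\to0}\,(\!(X^\varepsilon-\varepsilon\eta^\varepsilon-v,\ \eta^\varepsilon-w)\!)\le(\!(X-v,\eta-w)\!)=-(\!(X-v,X-v)\!).
$$

Hence $X=v$ and $\eta=w\in\Psi(X)$ a.e. The theorem is proved. ∎

## 4. Complement: extinction in finite time

The other result of [1], its Lemma 4.1 and Theorem 4.2, follows from (6) with no further approximation. This section is included for completeness and is not new. The square-root estimate is from [1], and the supermartingale proof of absorption is due to Röckner and Wang [11, Remark 2.1].

**Proposition.** *Let $\mathcal O=(0,\pi)$, and suppose that for some $\rho>0$ we have $r\theta\ge\rho|r|$ whenever $\theta\in\Psi(r)$. Put $\gamma=\inf_{u\ne0}|u|_1/|u|_{-1}>0$, and let $c$ satisfy $\sum_k|g_ku|_{-1}^2\le2c|u|_{-1}^2$ for all $u$. Let $\tau=\inf\{t:X(t)=0\}$. Then almost surely $X(t)=0$ for all $t\ge\tau$, and*

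$$
\mathbb P(\tau\le t)\ge1-\frac{|x|_{-1}}{\rho\gamma}\Big(\int_0^te^{-cs}ds\Big)^{-1}\qquad(t>0).
$$

*Proof.* Write (6) with $2c$ in place of $\kappa$, and sum with weights $\lambda_j^{-1}$ without taking expectations. By dominated convergence for stochastic integrals, the martingale terms converge in probability to the continuous local martingale $N=2\int_0^\cdot e^{-2cs}\langle X,dM\rangle_H$. Since $\langle X,\eta\rangle\ge\rho\gamma|X|_{-1}$, the process $y=e^{-2ct}|X|_{-1}^2$ satisfies

$$
dy\le-2\rho\gamma e^{-ct}\sqrt y\,dt+dN.
$$

So $y$ is a nonnegative continuous local supermartingale, hence a supermartingale. It therefore stays at $0$ after reaching it.

For $\delta>0$, Itô's formula and concavity show that

$$
\sqrt{y(t)+\delta}+\rho\gamma\int_0^te^{-cs}\sqrt{\frac{y(s)}{y(s)+\delta}}\,ds
$$

is also a nonnegative local supermartingale. Take expectations and let $\delta\downarrow0$:

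$$
\rho\gamma\int_0^te^{-cs}\,\mathbb P(\tau>s)\,ds\le|x|_{-1}.
$$

Finally, $\mathbb P(\tau>s)\ge\mathbb P(\tau>t)$ for $s\le t$. ∎

The condition on $\Psi$ is the one used in the proof of [1, Theorem 4.2]. On $(0,\pi)$ we have $e_k(\xi)=\sqrt{2/\pi}\,\sin k\xi$, so $|(e_kv)'|_2\le\sqrt{2/\pi}\,(1+k)|v'|_2$ for $v\in H_0^1$. By duality, every $c\ge\frac1\pi\sum_k(1+k)^2\mu_k^2$ is admissible. For noise with $N$ modes, this includes the constant $C_N=\frac\pi4\sum_{k\le N}(1+k)^2\mu_k^2$ of [1].
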